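\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\sf X}}
\newcommand{\E}{{\sf E}}
\newcommand{\bfX}{\boldsymbol X}
\newcommand{\Sens}{\mathcal S}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Lk}{L_\infty^{v,k}}
\newcommand{\ress}{r_{\rm ess}}
\newcommand{\Lam}{\Lambda_k^\perp}
\newcommand{\ind}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Necessary and Sufficient Conditions for\\ Geometric Ergodicity in Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X(t+1)=a(X(t),N(t+1))$ be a Markov chain on $\R^\ell$ with kernel $P$, and let $\Lk$ be the space of functions whose derivatives up to order $k$ are dominated by a Lyapunov function $v$. Devraj, Kontoyiannis and Meyn proved geometric ergodicity in $L_\infty^{v,1}$ assuming a smooth transition density, a bounded Jacobian and the drift condition (DV3). The following are obtained here for every $k\ge1$, under a moment condition on the derivatives of $a$:
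\begin{itemize}
\item[(i)] Suppose that $a$ is smooth, that the noise has a density, and that a geometric drift constant $\lambda_k$ is less than one. The noise may enter in an arbitrarily degenerate way. Then the chain is geometrically ergodic in $\Lk$ \emph{if and only if} it has an aperiodically reachable state and $\Lam<0$. Here $\Lam$ is the $k$th moment Lyapunov exponent of the sensitivity process, taken modulo the directions controlled by the noise.
\item[(ii)] If $\lambda_k=0$, as under (DV3) with a bounded Jacobian, the essential spectral radius of $P$ on $\Lk$ equals $\exp(\Lam)$.
\item[(iii)] For arbitrary noise, the smooth transition density can be replaced by the strong Feller property, and (DV3) by $\lambda_k<1$. The conclusion can fail when $\lambda_k=1$.
\end{itemize}
The converse statements rest on a flatness property of smooth images of absolutely continuous measures.

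\medskip
{\small\noindent\textbf{Keywords:} Markov chain, weighted Sobolev space, essential spectral radius, sensitivity process, moment Lyapunov exponent, controllability}
\end{abstract}

\section{Introduction}

This paper concerns a Markov chain $\bfX=\{X(t):t\ge0\}$ on $\X=\R^\ell$, generated by the recursion
\begin{equation}\label{e:model}
X(t+1)=a(X(t),N(t+1)).
\end{equation}
The map $a\colon\X\times\R^m\to\X$ is Borel, and the $N(t)$ are i.i.d.\ and independent of $X(0)$. We write $\E_x$ for expectation given $X(0)=x$, and $P^tf(x)=\E_x[f(X(t))]$.

An integer $k\ge1$ and a continuous function $v\colon\X\to[1,\infty)$ with compact sublevel sets are fixed throughout. For a symmetric $j$-linear map $G$ we write $G[\xi^j]=G[\xi,\dots,\xi]$ and $\|G\|=\sup_{|\xi|=1}|G[\xi^j]|$. Set
\[
\|f\|_v=\sup_x\frac{|f(x)|}{v(x)},\qquad
|f|_k(x)=\max_{0\le j\le k}\|D^jf(x)\|,\qquad
\|f\|_{v,k}=\sup_x\frac{|f|_k(x)}{v(x)} .
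\]
The weighted Sobolev space $\Lk$ is the Banach space of complex-valued $C^k$ functions with $\|f\|_{v,k}<\infty$. Its norm is equivalent to the one used in \cite{DKM}. We call $\bfX$ \emph{ergodic in $\Lk$} if it has an invariant probability measure $\pi$ with $\pi(v)<\infty$, and there are $b_0<\infty$ and $\rho_0<1$ with
\begin{equation}\label{e:erg}
\|P^tf-\pi(f)\|_{v,k}\le b_0\rho_0^t\|f\|_{v,k},\qquad f\in\Lk,\ t\ge0 .
\end{equation}
There is then no other invariant probability measure.

\subsection{Motivation and background}

The bound \eqref{e:erg} allows the series for the solution of Poisson's equation, and for discounted value functions, to be differentiated term by term. With such applications in view, Devraj, Kontoyiannis and Meyn \cite{DKM} introduced the following assumptions, for continuous $a$:
\begin{itemize}
\item[(A1)] $a$ is $C^1$ in $x$, and $D_xa$ is bounded.
\item[(A2)] Some $P^{t_0}$ has a Lebesgue density that is $C^1$ on $\X\times\X$.
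\item[(A3)] For some $x_0$, every neighborhood $O$ of $x_0$ and every $x$ satisfy $P^t(x,O)>0$ for all large $t$.
\item[(A4)] Condition (DV3) holds: $\log(Pv/v)\le-\delta W+b\ind_C$, where $\delta>0$, $C$ is compact, and $\log v$ and $W\ge1$ are $C^1$ with compact sublevel sets.
\end{itemize}
Their main result (Theorem 2.1 of the arXiv version) is that \eqref{e:erg} then holds for $k=1$ and all large $t$, for each of the weights $v^\eta$, $0<\eta\le1$.

These assumptions are far from necessary. Condition (A4) forces $Pv/v\to0$ at infinity, whereas the usual theory of geometric ergodicity needs only $\limsup Pv/v<1$. Condition (A2) excludes chains that forget their initial state by contraction in some directions and by noise in others. Moreover, the relation between \eqref{e:erg} and Lyapunov exponents is raised in \cite{DKM} as a question for further work. Our aim is to determine when \eqref{e:erg} holds, and to identify the exponent that governs it.

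\subsection{Overview of main results}

Write $X(t)=\Phi_t(x,\omega)$, where $x=X(0)$ and $\omega=(N(1),\dots,N(t))\in\R^{mt}$. When $a$ is $C^1$ in both variables, define
\[
\Sens(t)=D_x\Phi_t(x,\omega),\qquad \Ran(t)=\text{range of }D_\omega\Phi_t(x,\omega)\subset\R^\ell,
\]
with $\Sens(0)=I$ and $\Ran(0)=\{0\}$. The matrix $\Sens(t)$ is the sensitivity process of \cite{DKM}, and $\Ran(t)$ is the range of the controllability matrix of \cite[Chapter 7]{MT}. Let $\Pi(t)$ be the orthogonal projection onto $\Ran(t)^\perp$. The \emph{transverse sensitivity process}
\[
\Sens^\perp(t)=\Pi(t)\Sens(t)
\]
records the part of an initial perturbation that no perturbation of the noise can undo. Its $k$th moment exponent is
\begin{equation}\label{e:Lam}
\Lam=\sup_{C\text{ compact}}\ \limsup_{t\to\infty}\frac1t\log\sup_{x\in C}\E_x\big[\|\Sens^\perp(t)\|^k\big],
\end{equation}
which may equal $-\infty$. It does not involve $v$.

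\medskip\noindent\textbf{Main results.}
Assume a moment condition and a geometric drift condition $\lambda_k<1$, both stated in Section~\ref{s:main}.
\begin{itemize}
\item[(i)] If $a$ is smooth and $N(1)$ has a density, then ergodicity in $\Lk$ is equivalent to (A3) together with $\Lam<0$. With a third condition, on behavior at infinity, the equivalence extends to all chains satisfying the standard drift condition (V4); see Theorem~\ref{t:main}.
\item[(ii)] For the same models, the essential spectral radius equals $\exp(\Lam)$ as soon as $\lambda_k\le\exp(\Lam)$; see Theorem~\ref{t:radius}.
\item[(iii)] For arbitrary noise, the strong Feller property and (A3) imply ergodicity in $\Lk$; see Theorem~\ref{t:SF}. This contains the theorem of \cite{DKM}.
\item[(iv)] The condition $\lambda_k<1$ cannot be relaxed to $\lambda_k\le1$, and in (i) no finite order of smoothness of $a$ is sufficient; see Proposition~\ref{t:sharp}.
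\end{itemize}

\subsection{Prior research}

Besides \cite{DKM}, the closest work is that of Hairer and Mattingly \cite{HM06,HM08} and of Hairer and Majda \cite{HMaj}. In \cite{HM08,HMaj} a spectral gap in a weighted $C^1$ norm is derived from a gradient estimate, a Lyapunov structure and topological irreducibility. The idea of offsetting a change of the initial state by a change of the noise, leaving a small residual, is taken from \cite{HM06}, and it underlies our upper bound. Related sufficient conditions include Shirikyan's local stabilisability \cite{Shi} and the recent criterion of Liu and Lu \cite{LL}, which assumes that the Malliavin derivative has dense range. These results apply in infinite dimensions, which ours do not. What is added here, in finite dimensions, is a matching lower bound, and hence an exact criterion for each order $k$. No estimate on the Malliavin matrix and no regularity of the noise density is needed.

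For random maps that contract on average, spectral gaps on Lipschitz or H\"older spaces are proved in \cite{HH,BM}. Exact formulas for the essential spectral radius on spaces of smooth functions are known for transfer operators of expanding maps \cite{CI,GL}. In that setting there are finitely many inverse branches, which corresponds to $\Ran(t)=\{0\}$. On weighted spaces of measurable functions, the essential spectral radius was studied by Wu \cite{Wu} and Hennion \cite{Hen07}.

Our use of Nussbaum's formula \cite{Nus} follows Hennion \cite{Hen93}. The proof of Theorem~\ref{t:SF} adapts the classical argument that a product of two strong Feller kernels is continuous in total variation. The first step in the proof of the flatness lemma is in the spirit of Yomdin's quantitative Sard theorem \cite{Yom}, and Proposition~\ref{t:sharp}(ii) uses a construction of the kind introduced by Whitney \cite{Whi}.

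Section~\ref{s:main} states the results and Section~\ref{s:spec} proves the theorems. Two technical lemmas and the counterexamples are treated in the Appendix.

\section{Assumptions and Main Results}\label{s:main}

The bounded Jacobian of (A1) is replaced by a moment condition, which is in force throughout:
\begin{itemize}
\item[\textbf{(B1)}] The map $a$ is $C^k$ in $x$. There is a Borel function $J\ge1$ on $\X\times\R^m$, continuous in $x$, with $\|D_x^ja\|\le J^j$ for $1\le j\le k$, such that
\[
x\mapsto\E\big[J(x,N(1))^k\,v(a(x,N(1)))\big]
\]
is continuous and bounded by $Kv(x)$ for some constant $K$.
\end{itemize}
If the derivatives $D_x^ja$ are bounded, it is enough that $Pv$ be continuous with $\|Pv\|_v<\infty$. Under (B1), $P$ is a bounded operator on $\Lk$ (Lemma~\ref{t:bounded}). Its essential spectral radius on this space is denoted $\ress$.

\subsection{Drift and noise}

For $p\in\{0,k\}$ define the drift constant
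\[
\lambda_p=\limsup_{|x|\to\infty}\frac{\E_x\big[\max\{1,\|\Sens(1)\|\}^p\,v(X(1))\big]}{v(x)} .
\]
The second assumption is the drift condition (V4) of \cite{MT}, with a compact exceptional set:
\begin{itemize}
\item[\textbf{(B2)}] $\lambda_0<1$.
\end{itemize}
We always have $\lambda_0\le\lambda_k$. If $\|D_xa\|\le L$ with $L\ge1$, then $\lambda_k\le L^k\lambda_0$. In particular, (A1) and (A4) give $\lambda_k=0$. When $\lambda_k\ge1$, behavior at infinity is measured instead by
\[
\tau_t=\limsup_{|x|\to\infty}\ \sup_{\|f\|_{v,k}\le1}\frac{|P^tf|_k(x)}{v(x)},\qquad t\ge1 .
\]
The noise is subject to one of two alternative assumptions:
\begin{itemize}
\item[\textbf{(B3)}] $a$ is $C^\infty$ on $\X\times\R^m$, and $N(1)$ has a Lebesgue density.
\item[\textbf{(B3$'$)}] Some $P^{t_0}$ is strong Feller: it maps bounded Borel functions to continuous functions.
\end{itemize}
Assumption (B3) places no condition on the rank of $D_\omega\Phi_t$, and it does not imply $\psi$-irreducibility. It also covers a random choice among finitely many smooth maps. To see this, add a noise coordinate with a density supported on disjoint closed intervals, and glue the maps by a smooth partition of unity that is constant on each interval.

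\subsection{Results}

\subsubsection{Ergodicity in $\Lk$}

\begin{theorem}\label{t:main}
Assume {\rm(B1)--(B3)}. Then $\bfX$ is ergodic in $\Lk$ if and only if the following three conditions hold:
\[
\text{\rm(a)}\ \ \text{\rm(A3)};\qquad\quad \text{\rm(b)}\ \ \Lam<0;\qquad\quad \text{\rm(c)}\ \ \inf_{t\ge1}\tau_t=0 .
\]
If $\lambda_k<1$, then $\bfX$ is ergodic in $\Lk$ if and only if {\rm(a)} and {\rm(b)} hold.
\end{theorem}

\begin{theorem}\label{t:radius}
Under {\rm(B1)} and {\rm(B3)},
\[
\exp(\Lam)\le\ress\le\max\{\lambda_k,\exp(\Lam)\}.
\]
In particular, if $\lambda_k=0$ then $\ress=\exp(\Lam)$, and $P$ has a discrete spectrum in $\Lk$ (that is, $\ress=0$) exactly when $\Lam=-\infty$.
\end{theorem}

The next result requires no regularity of $a$ in the noise variable.

\begin{theorem}\label{t:SF}
Assume {\rm(B1)}, {\rm(B2)} and {\rm(B3$'$)}. Then $\ress\le\lambda_k$, and $\bfX$ is ergodic in $\Lk$ if and only if {\rm(a)} and {\rm(c)} hold. If $\lambda_k<1$, then $\bfX$ is ergodic in $\Lk$ if and only if {\rm(A3)} holds.
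\end{theorem}

To recover the theorem of \cite{DKM}, assume (A1)--(A4). Scheff\'e's lemma gives (B3$'$), and Jensen's inequality gives $\lambda_1=0$ for each weight $v^\eta$. For $\eta<1$, local boundedness of $Pv$ makes $Pv^\eta$ continuous, by uniform integrability, so (B1) holds with $k=1$ and constant $J$. For $\eta=1$, each $P^sv$ with $s\ge1$ is locally bounded and $o(v)$, hence is a $\|\cdot\|_v$-limit of bounded functions. So $P^tv$ is continuous for $t>t_0$, and Theorem~\ref{t:SF} applies to every skeleton chain $P^t$, $t>t_0$. This gives \eqref{e:erg} for all $t>t_0$.

\begin{proposition}\label{t:sharp}
Let $k\ge1$ and $\ell=1$.
\begin{itemize}
\item[\rm(i)] For each $L>1$ there is a model satisfying {\rm(A1)--(A3)} and {\rm(B1)--(B3)}, with $\lambda_0\le L^{-k}$, $\lambda_k=1$ and $\Lam=-\infty$, that is not ergodic in $\Lk$.
\item[\rm(ii)] For each integer $r\ge1$ there is a model with $a\in C^r$, satisfying {\rm(B1)}, with $\lambda_k=0$ and a noise density, that is ergodic in $\Lk$ although $\Lam>0$.
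\end{itemize}
\end{proposition}

By (i), the theorem of \cite{DKM} becomes false if (DV3) is replaced by (V4), even with an arbitrarily small drift constant.

The criteria are less explicit in two situations. When $\lambda_k\ge1$, condition (c) is not reduced to a drift inequality. When neither (B3) nor (B3$'$) holds, we have only the operator-theoretic conditions of Propositions~\ref{t:abstract} and~\ref{t:gap}.

\medskip\noindent\textbf{Examples.}
In each of the following, (A3) and (B1)--(B3) hold with $v(x)=e^{|x|}$, and $\lambda_k=0$.
\begin{enumerate}
\item Let $X(t+1)=FX(t)+GN(t+1)$, with $\|F\|<1$ and standard Gaussian noise. For $t\ge\ell$, $\Ran(t)$ is the controllable subspace. Hence $\ress=\rho^k$, where $\rho$ is the largest modulus of an uncontrollable eigenvalue, or zero if there is none. Condition (b) is thus a nonlinear form of stabilizability.
\item On $\R^2$, let $X_1(t+1)=F(X(t))+N_1(t+1)$ and $X_2(t+1)=\frac13X_2(t)\pm1$, with Gaussian $N_1$ and independent fair signs. Let $F$ be any function that is bounded together with all its derivatives. The chain is not $\psi$-irreducible, and need not contract. Here $\|\Sens^\perp(t)\|=3^{-t}$, so the chain is ergodic in every $\Lk$, with $\ress=3^{-k}$.
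\item On $\R$, let $X(t+1)=L\tanh X(t)$ with probability $p\in(0,1)$, where $L>0$, and otherwise draw $X(t+1)$ afresh from the standard normal law. The chain satisfies Doeblin's condition. The process $\Sens^\perp$ vanishes from the first fresh draw onwards, so $\sup_x\E_x|\Sens^\perp(t)|^k=(pL^k)^t$, attained at $x=0$. Thus $\ress=pL^k$, and the chain is ergodic in $\Lk$ exactly when $pL^k<1$.
\end{enumerate}

\subsubsection{Poisson's equation}

For a vector field $g$ let $Q^tg(x)=\E_x[\Sens(t)^{T}g(X(t))]$. The gradient formulas of \cite{DKM} extend to every ergodic chain covered above.

\begin{theorem}\label{t:fish}
Assume {\rm(B1)} and that $\bfX$ is ergodic in $\Lk$. For $c\in\Lk$ and $\alpha\in(0,1)$, the series $h=\sum_{t\ge0}(P^tc-\pi(c))$ and $h_\alpha=\sum_{t\ge0}\alpha^tP^tc$ converge in $\Lk$. They solve $h-Ph=c-\pi(c)$ and $h_\alpha=c+\alpha Ph_\alpha$, and
\[
\nabla h=\sum_{t\ge0}Q^t\nabla c,\qquad \nabla h_\alpha=\sum_{t\ge0}\alpha^tQ^t\nabla c .
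\]
\end{theorem}

\section{Spectral Theory}\label{s:spec}

All initial states are driven by the same noise. We usually suppress $\omega$, and write $\Phi_t(x)$ and $\Sens_t(x)=D_x\Phi_t(x)$. Put
\[
J_t(x)=\prod_{s=1}^tJ(\Phi_{s-1}(x),N(s)),\qquad H_t(x)=J_t(x)^k\,v(\Phi_t(x)).
\]
Fa\`a di Bruno's formula and induction give $\|D_x^j\Phi_t\|\le C_tJ_t^j$ for $1\le j\le k$. Here and below, $C_t$ denotes a deterministic constant. A further application gives, for $|\xi|=1$ and $1\le j\le k$,
\begin{equation}\label{e:chain}
\Big|D^j(f\circ\Phi_t)(x)[\xi^j]-D^jf(\Phi_t(x))\big[(\Sens_t(x)\xi)^j\big]\Big|\le C_tJ_t(x)^k\,|f|_{j-1}(\Phi_t(x)).
\end{equation}
In particular,
\begin{equation}\label{e:dom}
|f\circ\Phi_t|_j(x)\le C_tH_t(x)\,\frac{|f|_j}{v}(\Phi_t(x)),\qquad 0\le j\le k .
\end{equation}
The following lemma, proved in the Appendix, supplies the uniform integrability used in this section.

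\begin{lemma}\label{t:bounded}
The map $x\mapsto H_t(x)$ is continuous into $L^1$, and $\E H_t(x)\le K^tv(x)$. The operator $P$ is bounded on $\Lk$, and $D^jP^tf=\E[D^j(f\circ\Phi_t)]$ for $f\in\Lk$ and $j\le k$.
\end{lemma}

\subsection{The essential spectral radius}

We use the following results of Nussbaum \cite{Nus}. Let $T$ be a bounded operator on a complex Banach space with unit ball $U$. Let $\chi(T)$ be the infimum of those $r$ for which $TU$ is covered by finitely many balls of radius $r$. Then
\[
\ress(T)=\lim_t\Big(\inf_{T'\text{ compact}}\|T^t-T'\|\Big)^{1/t}=\lim_t\chi(T^t)^{1/t},
\]
and the spectrum of $T$ in $\{|z|>\ress(T)\}$ consists of isolated eigenvalues whose spectral projections have finite rank.

Call $\{f_n\}$ a \emph{null sequence} if $\|f_n\|_{v,k}\le1$ and $f_n\to0$ pointwise. Define
\[
\gamma_t=\sup\ \limsup_n\|P^tf_n\|_{v,k},\qquad
\kappa_t(x)=\sup\ \limsup_n|P^tf_n|_k(x_n),\qquad
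\kappa=\limsup_t\|\kappa_t\|_v^{1/t}.
\]
The first supremum is over null sequences. The second is over null sequences and sequences $x_n\to x$.

For a null sequence, $|f_n|_{k-1}\to0$ locally uniformly, by the Arzel\`a--Ascoli theorem. Hence \eqref{e:chain}, \eqref{e:dom} and Lemma~\ref{t:bounded} show that, for $x_n\to x$ and unit vectors $\xi_n$,
\begin{equation}\label{e:top}
\begin{aligned}
|P^tf_n|_{k-1}(x_n)&\to0,\\
D^kP^tf_n(x_n)[\xi_n^k]&=\E\Big[D^kf_n(\Phi_t(x_n))\big[(\Sens_t(x_n)\xi_n)^k\big]\Big]+o(1).
\end{aligned}
\end{equation}

\begin{proposition}\label{t:abstract}
Under {\rm(B1)}, we have $\kappa\le\ress\le\max\{\kappa,\tau_q^{1/q}\}$ for every $q\ge1$, and also $\ress\le\max\{\kappa,\lambda_k\}$.
\end{proposition}

\begin{proof}
We first show that $\gamma_t^{1/t}\to\ress$. Every sequence in the unit ball $U$ has a pointwise convergent subsequence $\{g_n\}$, and then $\{(g_n-g_{n+1})/2\}$ is null. So for $r>2\gamma_t$ the set $P^tU$ contains no infinite $r$-separated subset. Thus $\chi(P^t)\le2\gamma_t$, and $\ress\le\liminf\gamma_t^{1/t}$.

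Conversely, take $r>\ress$ such that the circle $|z|=r$ misses the spectrum. Let $\mathcal P$ be the finite-rank spectral projection for $|z|>r$, so that $P^t(I-\mathcal P)$ has norm at most $Cr^t$. Let $\{f_n\}$ be null and let $g$ be a limit point of $\{\mathcal Pf_n\}$. By dominated convergence $P^tf_n\to0$ pointwise, and therefore $\|P^tg\|_v\le Cr^t$ for all $t$. On the range of $\mathcal P$ all norms are equivalent, and all eigenvalues of $P$ exceed $r$ in modulus. So $g=0$. Hence $\mathcal Pf_n\to0$ and $\gamma_t\le Cr^t$, as required.

Since $\|\kappa_t\|_v\le\gamma_t$, we obtain $\kappa\le\ress$. Next, given a null sequence, choose points $x_n$ at which the supremum defining $\|P^{t+q}f_n\|_{v,k}$ is attained to within $1/n$. Every subsequence of $\{x_n\}$ has a further subsequence that converges or tends to infinity. These two cases give
\[
\gamma_{t+q}\le\max\{\|\kappa_{t+q}\|_v,\ \tau_q\gamma_t\}.
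\]
If $r>\max\{\kappa,\tau_q^{1/q}\}$, induction on $j$ gives $\gamma_{jq}\le Cr^{jq}$, and so $\ress\le r$.

Finally, repeat the argument with $|f|_k$ replaced by $\max_{j\le k}\eps^j\|D^jf\|$, where $0<\eps<1$. This changes neither $\ress$ nor $\kappa$. By \eqref{e:chain}, the new value of $\tau_1$ is at most $\lambda_k+C_1K\eps$. Now let $\eps\to0$.
\end{proof}

\subsection{Quasi-compactness and ergodicity}

\begin{proposition}\label{t:gap}
Under {\rm(B1)} and {\rm(B2)}, the chain is ergodic in $\Lk$ if and only if $\ress<1$ and {\rm(A3)} holds. In that case $\tau_t\to0$.
\end{proposition}

\begin{proof}
If \eqref{e:erg} holds then $\ress\le\rho_0$. Also $\tau_t\le b_0\rho_0^t$, since $v\to\infty$ at infinity. Finally $P^t(x,\cdot)\to\pi$ weakly, so (A3) holds with any $x_0$ in the support of $\pi$.

For the converse, (B1) and (B2) give $P^tv\le\lambda^tv+b$ for some $\lambda<1$ and $b<\infty$. As $P$ is Feller, the Krylov--Bogoliubov argument yields an invariant $\pi$ with $\pi(v)\le b$. The powers of $P$ are bounded for the norm $\|\cdot\|_v$. So there are no eigenvalues outside the unit circle, and no nontrivial Jordan blocks on it.

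Suppose $Pf=zf$, with $|z|=1$ and $0\ne f\in\Lk$. From $|f|\le P^t|f|$ we get $|f|\le b\|f\|_v$. The compact set $C=\{v\le4b\}$ satisfies $P^t(x,C)\ge\frac12$ for each $x$ and all large $t$. Hence $\sup|f|\le\frac12\max_C|f|+\frac12\sup|f|$, and $|f|$ attains its supremum at some $x^*$.

The identity $P^tf(x^*)=z^tf(x^*)$ now forces $f=z^tf(x^*)$ on the support of $P^t(x^*,\cdot)$. By (A3) and continuity, $z^tf(x^*)\to f(x_0)$. So $z=1$ and $f(x_0)\ne0$. The function $f-f(x_0)$ is invariant and vanishes at $x_0$, so by what was just proved it is zero.

Since $\ress<1$, the spectrum consists of the simple eigenvalue $1$ and a compact subset of the open unit disc. Therefore $P^t$ converges geometrically in operator norm to a projection onto the constants. Integrating against $\pi$ identifies this projection as $f\mapsto\pi(f)$.
\end{proof}

It remains to compute $\kappa$. We begin with the strong Feller case.

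\begin{proposition}\label{t:kappaSF}
Under {\rm(B1)} and {\rm(B3$'$)}, $\kappa_t\equiv0$ for $t\ge2t_0$.
\end{proposition}

\begin{proof}
Since $P$ maps null sequences to multiples of null sequences, we may take $t=2t_0$. Write $T=P^{t_0}$, and omit the subscript $t_0$ from $\Phi$, $\Sens$ and $H$. Given a null sequence and $x_n\to x$, it suffices to show that $|T^2f_n|_k(x_n)\to0$ along a subsequence.

Let $\mu=\sum_i2^{-i}T(z_i,\cdot)$, with $\{z_i\}$ dense in $\X$. The strong Feller property gives $T(y,\cdot)\ll\mu$ for every $y$. Along a subsequence, $D^kf_n/v$ converges weak-$*$ in $L^\infty(\mu)$ to a bounded Borel field $G$ of $k$-linear forms. By \eqref{e:top}, for every $y$ and every unit vector $\xi$,
\[
D^kTf_n(y)[\xi^k]\to\Gamma_\xi(y):=\E\Big[v(\Phi(y))\,G(\Phi(y))\big[(\Sens(y)\xi)^k\big]\Big].
\]

We claim that $\Gamma_\xi$ is continuous. For a bounded continuous field $G'$, the function
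\[
y'\mapsto\E\|G(\Phi(y'))-G'(\Phi(y'))\|=T\|G-G'\|\,(y')
\]
is continuous, and its value at $y$ can be made arbitrarily small by the choice of $G'$. Hence $G(\Phi(y'))\to G(\Phi(y))$ in probability as $y'\to y$, and the claim follows from Lemma~\ref{t:bounded}.

The sequence $\{Tf_n\}$ is bounded in $\Lk$ and tends to zero pointwise, so its derivatives tend to zero as distributions. Thus $\Gamma_\xi=0$ almost everywhere, and hence everywhere. The bounded functions $u_n=\sup_{i\ge n}|Tf_i|_k/v$ therefore decrease to zero pointwise. By Dini's theorem $Tu_n(x_n)\to0$, so $u_n(\Phi(x_n))\to0$ in probability. By \eqref{e:dom} and Lemma~\ref{t:bounded},
\[
|T^2f_n|_k(x_n)\le C\,\E\big[H(x_n)\,u_n(\Phi(x_n))\big]\to0 .\qedhere
\]
\end{proof}

\subsection{The transverse sensitivity process}

Assumptions (B1) and (B3) hold in this subsection. Define
\[
\theta_t(x)=\E_x\big[\|\Sens^\perp(t)\|^k\,v(X(t))\big].
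\]
The central estimate of the paper is the following. It is essential that the constant does not depend on $t$.

\begin{proposition}\label{t:twosided}
There is $c_0=c_0(\ell,k)\in(0,1]$ such that $c_0\theta_t(x)\le\kappa_t(x)\le\theta_t(x)$ for all $t\ge1$ and $x\in\X$.
\end{proposition}

The difficulty in the lower bound is that many noise paths may end at nearly the same state. A transverse displacement of one path could then be masked by the others. The next lemma, proved in the Appendix, rules this out at suitable scales.

\begin{lemma}[Flatness]\label{t:flat}
Let $Y\colon\R^d\to\R^\ell$ be $C^\infty$, let $R(\omega)$ be the range of $DY(\omega)$, and let $\mu$ be an absolutely continuous probability measure on $\R^d$. For each $\eps\in(0,1)$ there are $r\in(0,\eps)$ and a compact set $E$ with $\mu(E)\ge1-\eps$ such that, for $\omega,\tilde\omega\in E$,
\[
|Y(\tilde\omega)-Y(\omega)|\le r\quad\Longrightarrow\quad\dist\big(Y(\tilde\omega)-Y(\omega),R(\omega)\big)\le\eps r .
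\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{t:twosided}]
Fix $t$ and $x$, and omit the subscript $t$ from $\Phi$, $\Sens$ and $H$. The law of $\omega$ has a density on $\R^{mt}$.

\smallskip\emph{Upper bound.} Take a null sequence, points $x_n\to x$, and unit vectors $\xi_n$. The symmetric forms
\[
G_n(\omega)=\frac{D^kf_n}{v}(\Phi(x_n,\omega))
\]
have norm at most one. Any subsequence has a further subsequence along which $\xi_n\to\xi$ and $G_n\to G$ weak-$*$ in $L^\infty(d\omega)$, with $\|G\|\le1$ almost everywhere.

The $C^1$ functions $\omega\mapsto D^{k-1}f_n(\Phi(x_n,\omega))$ tend to zero locally uniformly. So their partial derivatives
\[
v(\Phi(x_n,\omega))\,G_n(\omega)\big[\partial_{\omega_i}\Phi(x_n,\omega),\,\cdot\,,\dots,\,\cdot\,\big]
\]
tend to zero as distributions. The factors other than $G_n$ converge locally uniformly. It follows that, for almost every $\omega$, the form $G(\omega)$ vanishes whenever one of its arguments lies in $\Ran(t)$. In particular $G[(\Sens(x)\xi)^k]=G[(\Sens^\perp(t)\xi)^k]$.

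By Lemma~\ref{t:bounded}, the tensors $v(\Phi(x_n))(\Sens(x_n)\xi_n)^{\otimes k}$ converge in $L^1$. Hence \eqref{e:top} gives
\[
D^kP^tf_n(x_n)[\xi_n^k]\to\E_x\Big[v(X(t))\,G\big[(\Sens^\perp(t)\xi)^k\big]\Big],
\]
and the limit has modulus at most $\theta_t(x)$. Thus $\kappa_t(x)\le\theta_t(x)$.

\smallskip\emph{Lower bound.} Fix a unit vector $\xi$. Put $Y_s=\Phi(x+s\xi)$, $Y=Y_0$, $Z=\Sens(x)\xi$ and $Z^\perp=\Pi(t)Z$. Apply Lemma~\ref{t:flat} to $Y$ with $\eps=4^{-n}$, obtaining $r_n$ and $E_n$. Set
\[
s_n=2^{-n}r_n,\qquad d_n(y)=\dist(y,Y(E_n)).
\]
By the Borel--Cantelli lemma, almost every $\omega$ lies in $E_n$ for all large $n$. Fix such an $\omega$, and note that $Y_{s_n}=Y+s_nZ+o(s_n)$. The points of $Y(E_n)$ within $r_n$ of $Y$ lie within $2^{-n}s_n$ of $Y+\Ran(t)$. The remaining points are at distance at least $(2^n-O(1))s_n$ from $Y_{s_n}$. Therefore, almost surely,
\begin{equation}\label{e:dist}
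|Z^\perp|-o(1)\le\frac{d_n(Y_{s_n})}{s_n}\le|Z|+o(1).
\end{equation}

We next build a smooth substitute for $d_n^k$. For $\rho>0$, let $\chi_\rho$ be the indicator of $\{\rho/2\le d_n\le3\rho\}$ convolved with a standard mollifier of radius $\rho/4$. It equals one on $\{\rho\le d_n\le2\rho\}$, is supported in $\{\rho/4\le d_n\le4\rho\}$, and satisfies $\|D^j\chi_\rho\|\le C(\ell,j)\rho^{-j}$. Let $g_n=\sum_\rho\rho^k\chi_\rho$, summed over the integer powers of two in $[4^{-n}r_n,r_n]$. Each point lies in at most five of the supports. So $g_n\ge0$ vanishes near $Y(E_n)$, and for some $C_0=C_0(\ell,k)$,
\begin{equation}\label{e:gn}
\|D^jg_n\|\le C_0r_n^{k-j}\quad(j\le k),\qquad
g_n\ge2^{-k}d_n^k\ \ \text{on }\{2^{1-n}s_n\le d_n\le2^ns_n\}.
\end{equation}
Fix $w\in C_c^\infty(\X)$ with $0\le w\le v$, and let $f_n=wg_n/(2C_0)$. By the Leibniz rule, $\{f_n\}$ is null after finitely many terms are dropped.

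Let $\phi_n(s)=f_n(Y_s)$, and consider the normalized Taylor remainder
\[
\Delta_n=\frac{k!}{s_n^k}\Big(\phi_n(s_n)-\sum_{j<k}\frac{s_n^j}{j!}\phi_n^{(j)}(0)\Big)=\int_0^1k(1-u)^{k-1}\phi_n^{(k)}(us_n)\,du .
\]
By the integral form, \eqref{e:dom} and Lemma~\ref{t:bounded}, the sequence $\{\Delta_n\}$ is uniformly integrable. Moreover $\E\Delta_n\le|P^tf_n|_k(x_n)$ for some $x_n$ between $x$ and $x+s_n\xi$.

For $\omega\in E_n$ the Taylor polynomial vanishes, so $\Delta_n=k!\,s_n^{-k}f_n(Y_{s_n})\ge0$. With \eqref{e:dist} and \eqref{e:gn} this gives $\liminf\Delta_n\ge c\,w(Y)|Z^\perp|^k$ almost surely, where $c=2^{-k-1}/C_0$. Fatou's lemma for uniformly integrable sequences yields
\[
\kappa_t(x)\ge c\,\E_x\big[w(X(t))\,|\Sens^\perp(t)\xi|^k\big].
\]
To finish, let $w\to v$ pointwise, sum over the coordinate vectors $\xi=e_i$, and use $\|M\|^k\le\ell^k\sum_i|Me_i|^k$.
\end{proof}

The last step is to remove the weight from $\theta_t$.

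\begin{lemma}\label{t:weight}
We have $\kappa\ge\exp(\Lam)$. If $\theta_q\le\beta^qv$ outside a compact set $C$, for some $q\ge1$ and $\beta>0$, then $\kappa\le\max\{\beta,\exp(\Lam)\}$.
\end{lemma}

\begin{proof}
Let primes refer to the chain restarted at time $s$. By the chain rule,
\[
\Sens(s+t)=\Sens'(t)\Sens(s),\qquad \Ran(s+t)=\Sens'(t)\Ran(s)+\Ran'(t).
\]
So $\Pi(s+t)$ annihilates both $\Sens'(t)\Ran(s)$ and $\Ran'(t)$. Hence $\Sens^\perp(s+t)=\Pi(s+t)\,\Pi'(t)\Sens'(t)\,\Pi(s)\Sens(s)$, and
\begin{equation}\label{e:sub}
\|\Sens^\perp(s+t)\|\le\|\Pi'(t)\Sens'(t)\|\,\|\Sens^\perp(s)\| .
\end{equation}
By the Markov property, $\|\theta_t\|_v$ is submultiplicative. Proposition~\ref{t:twosided} then gives $\kappa=\lim_t\|\theta_t\|_v^{1/t}$. The first claim follows, since $v\ge1$ is bounded on compact sets.

For the second, fix $r>\max\{\beta,\exp(\Lam)\}$. Define positive kernels $U_ng(x)=\E_x[\|\Sens^\perp(nq)\|^kg(X(nq))]$ and $V=\ind_{C^c}U_1$. Decompose according to the first and last $i\in\{0,\dots,n-1\}$ with $X(iq)\in C$, if there is one. By \eqref{e:sub},
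\[
\theta_{nq}\le V^nv+\sum_{0\le i\le j<n}V^i\,\ind_CU_{j-i}\,\ind_CU_1\,V^{n-1-j}v .
\]
Here $Vv\le r^qv$, the function $\ind_CU_1v$ is bounded, and $\ind_CU_j1\le br^{jq}v$ for some $b$ and all $j$, by \eqref{e:Lam}. Hence $\|\theta_{nq}\|_v=O(n^2r^{nq})$, and $\kappa\le r$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{t:radius}]
Since $\|\Sens^\perp(1)\|\le\|\Sens(1)\|$, Lemma~\ref{t:weight} applies with $q=1$ and any $\beta>\lambda_k$. So $\exp(\Lam)\le\kappa\le\max\{\lambda_k,\exp(\Lam)\}$. Now apply Proposition~\ref{t:abstract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Ergodicity implies (a), (c) and $\ress<1$ by Proposition~\ref{t:gap}, and then (b) follows from Theorem~\ref{t:radius}. If $\lambda_k<1$, the same two results show that (a) and (b) imply ergodicity.

In general, assume (a)--(c) and choose $q$ with $\tau_q<c_0$. Pick $\beta<1$ with $\tau_q<c_0\beta^q$. By the definitions, $\kappa_q\le c_0\beta^qv$ outside a compact set. Proposition~\ref{t:twosided} gives $\theta_q\le\beta^qv$ there, so $\kappa<1$ by Lemma~\ref{t:weight}. Then $\ress<1$ by Proposition~\ref{t:abstract}, and Proposition~\ref{t:gap} applies.
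\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SF}]
By Proposition~\ref{t:kappaSF}, $\kappa=0$. So Proposition~\ref{t:abstract} gives $\ress\le\lambda_k$ and $\ress\le\tau_q^{1/q}$ for all $q$. The remaining assertions follow from Proposition~\ref{t:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fish}]
By \eqref{e:erg} both series converge absolutely in $\Lk$. So $P$ and $\nabla$ may be applied term by term, and $\nabla P^tc=Q^t\nabla c$ by Lemma~\ref{t:bounded}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Operator bounds}

\begin{proof}[Proof of Lemma~\ref{t:bounded}]
The function $H_t(x)$ is continuous in $x$ for each $\omega$. By (B1) and Scheff\'e's lemma, $H_1$ is continuous into $L^1$. Let $\widehat Pg(x)=\E[J_1(x)^kg(\Phi_1(x))]$. If $g$ is continuous and $\|g\|_v<\infty$, then $\widehat Pg$ is continuous by uniform integrability, and $\|\widehat Pg\|_v\le K\|g\|_v$. So $\E H_t=\widehat P^tv$ is continuous and at most $K^tv$. Scheff\'e's lemma now shows that $H_t$ is continuous into $L^1$.

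For $f\in\Lk$ and $j\le k$, it follows from \eqref{e:dom} that $x\mapsto D^j(f\circ\Phi_t)(x)$ is continuous into $L^1$. The fundamental theorem of calculus and Fubini's theorem then justify differentiation under the expectation. Finally, \eqref{e:dom} gives $\|P^tf\|_{v,k}\le C_tK^t\|f\|_{v,k}$.
\end{proof}

\subsection{Flatness of smooth images}

\begin{proof}[Proof of Lemma~\ref{t:flat}]
Write $q(\omega)=\dim R(\omega)$. We cover most of the image, to very high accuracy, by polynomially many smooth sheets. We then find a scale at which nearby points share a sheet.

\smallskip\emph{Step 1: Sheets.} Consider a point where $DY$ has rank $q$. After permuting coordinates, write $y=(y',y'')\in\R^q\times\R^{\ell-q}$. By the inverse function theorem there are smooth local coordinates $(u,w)\in\R^q\times\R^{d-q}$ in which $Y=(u,\Psi(u,w))$. Shrinking the chart, we may take $\Psi$ to be smooth and compactly supported on $\R^d$. Within the chart, the rank equals $q$ exactly where $\partial_w\Psi=0$.

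The gradient of a smooth function vanishes almost everywhere on its zero set. By induction, all derivatives of $\partial_w\Psi$ vanish at almost every point of rank $q$ in the chart. By countable covering and inner regularity, there is a compact set $\Omega$ with $\mu(\Omega)>1-\eps/4$ that is a finite union of compact pieces, each consisting of such points for a single chart. The rank is constant on each piece, so the nonzero singular values of $DY$ on $\Omega$ are bounded below by some $\sigma>0$.

For $\delta\in(0,1)$, choose in each piece a maximal $\delta$-separated set of points $(u_j,w_j)$, in the chart coordinates. Define
\[
G_j(y)=y''-\Psi(y',w_j)\in\R^{\ell-q_j},
\]
where $q_j$ is the rank on that piece. (If $q_j=\ell$, then $G_j$ is the zero map.) With constants independent of $\delta$, the following hold.
\begin{itemize}
\item[(S1)] There are at most $C\delta^{-d}$ indices $j$, and $\|DG_j\|,\|D^2G_j\|\le C$.
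\item[(S2)] The space $V_j(y)=\ker DG_j(y)$ has dimension $q_j$, and $\dist(z,V_j(y))\le|DG_j(y)z|$.
\item[(S3)] For each $\omega\in\Omega$ there is $j$ with $q_j=q(\omega)$ and $|G_j(Y(\omega))|\le C_M\delta^M$ for every $M$.
\end{itemize}
For (S2), note that $z-(0,DG_j(y)z)\in V_j(y)$. For (S3), choose $(u_j,w_j)$ within $\delta$ of the coordinates $(u,w)$ of $\omega$. Then $G_j(Y(\omega))=\Psi(u,w)-\Psi(u,w_j)$, and Taylor's theorem bounds $\partial_w\Psi$ by $C_M\delta^M$ on the $\delta$-ball about $(u_j,w_j)$.

Put $B=C+1$, and fix $\eta\in(0,1)$ with $2\eta+\eta/\sigma\le\eps/2$. In particular $\eta<\sigma$. Below, $\delta$ is taken sufficiently small after all other constants are fixed.

\smallskip\emph{Step 2: Choice of scale.} For $\omega\in\Omega$ and $s>0$ let
\[
\mathcal J(\omega,s)=\{j:\ q_j=q(\omega),\ |G_j(Y(\omega))|\le s\}.
\]
Call $\omega$ \emph{stable at scale $r$} if $\#\mathcal J(\omega,Br)<2\,\#\mathcal J(\omega,\eta r)$. Let $I=\lceil A\log(1/\delta)\rceil$, where the constant $A$ is so large that $\log_2(C\delta^{-d})\le\eps I/4$ for small $\delta$. Put $r_i=\delta^{d+1}(\eta/B)^i$, so that $Br_{i+1}=\eta r_i$.

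The number $Br_I$ is bounded below by a fixed power of $\delta$. By (S1) and (S3), for small $\delta$ the integers $\#\mathcal J(\omega,Br_i)$, $0\le i\le I$, all lie between $1$ and $C\delta^{-d}$. They are nonincreasing in $i$. So each $\omega\in\Omega$ is unstable for at most $\eps I/4$ of the scales $r_0,\dots,r_{I-1}$. By averaging, at one of these scales $r\le\delta^{d+1}$ the unstable points have $\mu$-measure at most $\eps/4$. Fix this $r$.

\smallskip\emph{Step 3: Transverse crossings are rare.} Let $\Omega^*$ be the set of $\omega\in\Omega$ such that, for some $j$ of any rank,
\[
|G_j(Y(\omega))|\le Br\quad\text{and}\quad\|D(G_j\circ Y)(\omega)\|>\eta .
\]
At such a point, some component $g$ of $G_j\circ Y$ and some $i$ satisfy $|g|\le Br$ and $|\partial_ig|\ge\eta':=\eta/\sqrt{d\ell}$. On a fixed cube containing $\Omega$, the second derivatives of $g$ are bounded by a constant $C'$ independent of $j$ and $\delta$.

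Divide each segment of the cube in direction $i$ into equal intervals of length at most $\eta'/(2C')$, their number being independent of $\delta$. On an interval containing a point with $|\partial_ig|\ge\eta'$, we have $|\partial_ig|\ge\eta'/2$ throughout. So the set $\{|g|\le Br\}$ meets that interval in length at most $4Br/\eta'$. By Fubini's theorem and (S1), $\Omega^*$ has Lebesgue measure $O(\delta^{-d}r)=O(\delta)$. By absolute continuity, $\mu(\Omega^*)\le\eps/4$ for small $\delta$.

\smallskip\emph{Step 4: Conclusion.} Choose a compact set $E\subset\Omega\setminus\Omega^*$ of stable points with $\mu(E)\ge1-\eps$. Let $\omega,\tilde\omega\in E$, and suppose that $y=Y(\omega)$ and $\tilde y=Y(\tilde\omega)$ satisfy $|\tilde y-y|\le r$.

Each $z\in R(\omega)$ can be written as $DY(\omega)\zeta$ with $|\zeta|\le|z|/\sigma$. Since $\omega\notin\Omega^*$, (S2) shows that whenever $|G_j(y)|\le Br$,
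\begin{equation}\label{e:angle}
\dist(z,V_j(y))\le\frac\eta\sigma|z|,\qquad z\in R(\omega).
\end{equation}
As $\eta<\sigma$, this forces $q(\omega)\le q_j$. The set $\mathcal J(\tilde\omega,\eta r)$ is nonempty, and each of its elements satisfies $|G_j(y)|\le\eta r+Cr\le Br$. Hence $q(\omega)\le q(\tilde\omega)$, and by symmetry the two ranks are equal.

It follows that $\mathcal J(\omega,\eta r)\cup\mathcal J(\tilde\omega,\eta r)$ is contained in both $\mathcal J(\omega,Br)$ and $\mathcal J(\tilde\omega,Br)$. By stability, this union has fewer than twice as many elements as either of its two parts. So the two parts have a common element $j$.

For this $j$, Taylor's theorem gives $|DG_j(y)(\tilde y-y)|\le2\eta r+Cr^2$. By (S2), $\tilde y-y$ is within this distance of its orthogonal projection $z$ onto $V_j(y)$, and $|z|\le r$. The spaces $V_j(y)$ and $R(\omega)$ have the same dimension, so \eqref{e:angle} also holds with their roles exchanged. Therefore, for small $\delta$, we have $r<\eps$ and
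\[
\dist(\tilde y-y,R(\omega))\le(2\eta+Cr+\eta/\sigma)\,r\le\eps r .\qedhere
\]
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition~\ref{t:sharp}{\rm(i)}]
Let $G$ be the time-one map of the flow $\dot x=\frac{\log L}{2\pi}\sin2\pi x$. It is odd, commutes with integer translations, and fixes each point of $\frac12\mathbb Z$. Also $0<G'\le L=G'(0)$, and $G(x)\le x$ on $[\frac12,1]$.

Choose a smooth even $\zeta\colon\R\to[0,1]$ with $\zeta=1$ outside $(-2,2)$ and $\int_0^2\zeta G'=1$. Let $F(x)=\int_0^x\zeta G'$. Then $F$ is odd and nondecreasing, and $F=G-1$ on $[2,\infty)$. Choose also a smooth nondecreasing $V$ with $V=0$ on $[0,\frac12]$ and $V(x+1)=V(x)+1$. Then $V\circ G\le V$. Define
\[
X(t+1)=F(X(t))+\frac{6\tanh N(t+1)}{1+X(t)^2},\qquad v(x)=L^{kV(|x|)},
\]
with standard normal noise.

All derivatives of $a$ are bounded, and (A1), (B1) and (B3) hold. The density of $\tanh N(1)$ is smooth on $\R$, which gives (A2). Also $\Ran(t)=\R$ for $t\ge1$, so $\Lam=-\infty$. Every orbit of $F$ eventually enters $[-1,1]$ and stays there, and from any point of this interval a suitable noise value leads to $0$. By continuity, (A3) holds with $x_0=0$.

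For $x\ge2$ we have $V(F(x))\le V(x)-1$. The function $V$ is Lipschitz, and the noise term vanishes at infinity together with its $x$-derivatives. Using symmetry, we obtain $\lambda_0\le L^{-k}$ and $\lambda_k\le1$.

Take $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(u)=u^k/k!$ near $0$, and let $f(x)=\sum_{j\ge1}L^{kj}\psi(x-j)$. Then $f\in\Lk$. Fix $t$ and let the integer $j$ tend to infinity. The functions $u\mapsto\Phi_t(j+u,\omega)-(j-t)$ converge in $C^k[-1,1]$ to the iterate $G^{\circ t}$, uniformly in $\omega$. Hence
\[
\lim_{j\to\infty}\frac{(P^tf)^{(k)}(j)}{v(j)}=L^{-kt}\,(\psi\circ G^{\circ t})^{(k)}(0)=1\qquad\text{for every }t .
\]
So \eqref{e:erg} fails. By Theorem~\ref{t:main}, $\lambda_k$ must then equal one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:sharp}{\rm(ii)}]
Let $m=r+1$. Form a Cantor set $\mathcal C\subset[0,2]$ by removing, at stage $j\ge1$, a central gap of length $2^{1-j}/(j(j+1))$ from each remaining interval. Then $\mathcal C$ has Lebesgue measure one. Under this measure the binary address $(e_j)$ of a point is a sequence of independent fair bits.

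Define $\phi=\sum_je_j2^{-mj}$ on $\mathcal C$. Two points whose addresses first differ at position $j$ are separated by a gap of stage $j$. So $|\phi(u)-\phi(u')|=o(|u-u'|^r)$ uniformly on $\mathcal C$. By Whitney's extension theorem, $\phi$ extends to a $C^r$ function on $\R$ with $\phi'=0$ on $\mathcal C$.

Let $N(1)$ be uniform on $\mathcal C^m$, and let $g(u)=\sum_{i=1}^m2^{i-1}\phi(u_i)$. The function $g$ interleaves the $m$ addresses, so $g(N(1))$ is uniform on $[0,1]$. On the other hand, $Dg(N(1))=0$ almost surely. Consider
\[
X(t+1)=\sin(2\pi X(t))+g(N(t+1)),\qquad v(x)=1+x^2 .
\]
Then (B1) holds and $\lambda_k=0$. The fractional parts of $X(1),X(2),\dots$ are independent and uniform. So $P^2(x,\cdot)$ does not depend on $x$, and the chain is ergodic in $\Lk$. However, $\Ran(t)=\{0\}$ almost surely, and
\[
\E_0|\Sens^\perp(t)|=\E_0\prod_{s=0}^{t-1}|2\pi\cos2\pi X(s)|=2\pi\cdot4^{t-1}.
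\]
By Jensen's inequality, $\Lam\ge k\log4>0$.
\end{proof}

\end{document}
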